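# Exact distribution of nearest distances and crowding of nodal points for the Berry function in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of nearest distances between nodal points of the complex Berry function has been described by the Poisson and Bernoulli approximations. We give an exact series for it, prove convergence at every distance, and bound the truncation error from both sides. The key result is that a circle of radius $r$ contains at least $n$ nodal points with probability $(k^2r^2/n)^{(1+o(1))n}$ as $n$ and $n/(kr)^2$ tend to infinity. For fixed $n$ and $r\to0$ the probability is at most $r^{2n-o(1)}$, and the exponent is attained for $n=1,2,4,6,9,12,\dots$. For many points of one chirality the exponent is doubled.

## I. Introduction

Waves in an open chaotic billiard are commonly modelled by the Berry function, a complex Gaussian superposition of plane waves with one wave number $k$. Its zeros are isolated points, each carrying a vortex of chirality $\sigma=\pm1$.

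Saichev, Berggren and Sadreev [1] studied the distribution function for the nearest distances between these nodal points (DFNDNP). They computed the pair correlation function $g$, found also by Berry and Dennis [2], and deduced the small-distance law $f(\ell)\sim\pi\ell/2$. For general $\ell$ they proposed a Poisson approximation, considered also by Dennis [3], and a Bernoulli approximation. Both treat the neighbours of a given point as independent, and neither comes with an error estimate.

To remove this assumption one must control correlations of all orders, and hence the probability that many nodal points crowd into one circle. Several related results are known:

- The number of nodal points in a large domain obeys a central limit theorem [4].
- For critical points of the real wave, the probabilities of finding two or three in a small circle were estimated in [5], where a bound $O(r^{2n})$ for $n$ critical points was conjectured.
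- Zero counts of Gaussian vector fields have finite moments when the Taylor coefficients are non-degenerate [6,7]. As noted in [6], the Helmholtz equation violates this hypothesis.
- Crowding estimates exist for zeros of functions of one variable [8,9] and for the nodal length of planar fields [9].

For points in two dimensions there is a further obstacle: the growth of two entire functions does not bound the number of their common zeros [10]. We know of no earlier proof that the number of nodal points of the Berry function has a finite exponential moment.

Here we find the crowding probability with its sharp leading constant, uniformly in the radius. This yields the exact DFNDNP. The upper bound combines Jensen's formula with negative moments, a method familiar in one variable from work of Offord and Sodin [11]. The new step is to apply it on the complexified nodal line of $\mathrm{Re}\,\psi$ and to use the near independence of $\psi$ on two straight lines. The lower bound adapts Wilmshurst's harmonic polynomials with the maximal number of zeros [12].

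## II. Definition of variables and results

Put $k=1$. The Berry function is $\psi=u+iv$, where $u$ and $v$ are independent copies of the Gaussian field with covariance $J_0(|x-x'|)$. In polar coordinates,

$$u=\xi_0J_0(|x|)+\sqrt2\sum_{j\ge1}J_j(|x|)\,(\xi_j\cos j\vartheta+\xi_j'\sin j\vartheta),\tag{1}$$

with independent standard normal coefficients. The vorticity is $\omega=\det D\psi$. Almost surely it is nonzero at every nodal point, and its sign is the chirality.

The nodal points have density $\rho=1/4\pi$, and $\ell=\sqrt\rho\,r$ is the dimensionless distance. Let $N(r)$ be the number of nodal points with $|x|\le r$.

The law $P^0$ of the field seen from a typical nodal point is defined by

$$E\sum_{x\in A,\ \psi(x)=0}\Phi(\psi(x+\cdot))=\rho\,|A|\,E^0\Phi .\tag{2}$$

Under $P^0$, let $\ell_n$ be the dimensionless distance to the $n$-th nearest neighbour. The DFNDNP is the density $f$ of $F(\ell)=P^0(\ell_1\le\ell)$.

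The dimensionless correlation functions are given by the Kac–Rice formula ([13], Theorem 6.3). With $x_a=y_a/\sqrt\rho$,

$$g_j(y_1,\dots,y_j)=\frac{E\big[\prod_a|\omega(x_a)|\ \big|\ \psi(x_1)=\dots=\psi(x_j)=0\big]}{(2\pi\rho)^j\det[J_0(|x_a-x_b|)]}.\tag{3}$$

The determinant is positive for distinct points. It is the Gram determinant of the functions $\theta\mapsto\exp[i\,x_a\cdot(\cos\theta,\sin\theta)]$. These are linearly independent, since in any combination one term dominates as $\mathrm{Im}\,\theta\to\infty$ for suitable $\mathrm{Re}\,\theta$.

Let $n^*$ be the smallest number of the form $p^2$ or $p(p+1)$ that is at least $n$. Thus $n^*=n+O(\sqrt n)$. Throughout, $c$, $C$ and $T_0$ denote positive absolute constants, with $T_0$ large.

**Theorem 1.** For all $n\ge1$ and $r>0$ with $T=\ln(n/r^2)\ge T_0$,

$$e^{-n^*T-Cn\ln T}\le P(N(r)\ge n)\le e^{-nT+Cn\sqrt T}.\tag{4}$$

In particular, $N(r)$ has exponential moments of all orders for every $r$.

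**Theorem 2.** For every $\ell>0$,

$$F(\ell)=\sum_{q\ge1}(-1)^{q-1}S_q(\ell),\qquad S_q(\ell)=\frac1{q!}\int_{|y_a|\le\ell}g_{q+1}(0,y_1,\dots,y_q)\,dy .\tag{5}$$

The series converges absolutely and locally uniformly, and its partial sums are alternately upper and lower bounds. Let $T=\ln(n/\ell^2)\ge T_0$, and let $Q$ be any one of $P^0(\ell_n\le\ell)$, $S_n(\ell)$, or the absolute error of (5) after $n-1$ terms. Then

$$e^{-[(n+1)^*-1]T-Cn\ln T}\le Q\le e^{-nT+Cn\sqrt T}.\tag{6}$$

Hence $P^0(\ell_n\le\ell)=\ell^{2n+o(1)}$ as $\ell\to0$ for $n=1,3,5,8,11,15,\dots$.

Let $P^\sigma$ be the law seen from a typical point of chirality $\sigma$. Let $\ell_n^{\sigma'}$ be the distance to its $n$-th nearest neighbour of chirality $\sigma'$.

**Theorem 3.** If $n\to\infty$ and $T=\ln(n/\ell^2)\to\infty$, then for all $\sigma,\sigma'$,

$$\ln P^\sigma(\ell_n^{\sigma'}\le\ell)=-(2+o(1))\,nT .\tag{7}$$

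The proofs use three elementary facts.

*Growth.* The fields $u,v$ extend to entire functions of the independent variables $z=x_1+ix_2$ and $w=x_1-ix_2$. Write $\|(z,w)\|=\max(|z|,|w|)$, which equals $|x|$ at real points. On $\|(z,w)\|\le m$, the continuations of $J_j(|x|)e^{\pm ij\vartheta}$ are bounded by $I_j(m)$, and $\sum_{j\in\mathbb Z}I_j(m)=e^m$. Convexity and $Ee^{\xi^2/4}=\sqrt2$ then give

$$P\Big(\sup_{\|(z,w)\|\le m}(|u|+|v|)>Ae^m\Big)\le3e^{-A^2/32}.\tag{8}$$

*Bessel functions.* Put $\Lambda_m(t)=m!\,(2/t)^mJ_m(t)=\prod_l(1-t^2/j_{m,l}^2)$. The zeros satisfy $j_{m,l}>m$ and $\sum_lj_{m,l}^{-2}=1/(4m+4)$ [14]. Therefore, for $m\ge1$,

$$\big|\ln|\Lambda_m(t)|\big|\le \frac m{12}\quad(t\in\mathbb C,\ |t|\le m/2),\qquad J_m(t)\ge\Big(\frac t{3m}\Big)^m\quad(0\le t\le m/2).\tag{9}$$

*Shifts.* For a combination $e$ of the basis functions in (1), let $\|e\|$ be the Euclidean norm of its coefficients. If $e_1,\dots,e_q$ are linearly independent and have no $J_0$ term, then for $\Phi\ge0$,

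$$E[\Phi(u)\mid\xi_0]\le\prod_i\|e_i\|\;E\Big[\int_{\mathbb R^q}\Phi\Big(u+\sum_i\alpha_ie_i\Big)d\alpha\ \Big|\ \xi_0\Big].\tag{10}$$

Indeed, the projection of $u$ on their span is independent of the remainder. By Hadamard's inequality, its density in the coordinates $\alpha$ is at most $\prod\|e_i\|$.

## III. General upper bound for the number of nodal points

Multiplying $\psi$ by $e^{-i\arg\psi(0)}$ changes neither the nodal points nor the law of the coefficients with $j\ge1$. In this section we may therefore assume that $v(0)=0$ and $u(0)=a:=|\psi(0)|$, with $a$ independent of those coefficients.

Write $u_\theta(t)=u(te^{i\theta},te^{-i\theta})$ for the restriction of $u$ to the complexified line of direction $\theta$, and similarly $v_\theta$. Angular brackets denote uniform averages over angles.

### A. Reduction to straight lines

**Lemma 1.** Suppose that $u(0)\ne0$, that $|v|\le M$ on $\|(z,w)\|\le R$, and that $r<R$. Then

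$$N(r)\ln\frac Rr\le\langle L_\theta\rangle,\qquad L_\theta=\sum_{|t|<R,\ u_\theta(t)=0}\ln\frac M{|v_\theta(t)|},\tag{11}$$

where zeros are counted with multiplicity.

*Proof.* Let $X$ be the normalization of the complex curve $u=0$. The function

$$\varphi=\ln\|(z,w)\|=\big\langle\ln|ze^{-i\theta}-we^{i\theta}|\big\rangle$$

is continuous and subharmonic on $X$. Its Riesz measure $\mu$ is the average over $\theta$ of the zero divisors of $ze^{-i\theta}-we^{i\theta}$ on $X$. Each such divisor, viewed on its line, is at most the zero divisor of $u_\theta$.

The set $X_R=\{\varphi<\ln R\}$ is relatively compact in $X$, and $\varphi=\ln R$ on its boundary. If $G$ is its Green function, the Riesz representation gives

$$\ln R-\varphi(x)=\int_{X_R}G(x,p)\,d\mu(p).$$

Choose a point $x_i\in X_R$ above each nodal point counted by $N(r)$. The function $\ln(M/|v|)$ is nonnegative and superharmonic, with logarithmic poles at the $x_i$. It is therefore at least $\sum_iG(x_i,\cdot)$. Integrating against $\mu$ proves (11). ∎

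Fix an integer $m\ge6$ and $0<\kappa\le1/4$. Put $R=\kappa m/2$, $M=e^{3m}$, $B=e^{4m}$, and

$$U_\theta(\tau)=\frac{u_\theta(m\tau/2)}{B\Lambda_m(m\tau/2)},\qquad V_\theta(\tau)=\frac{v_\theta(m\tau/2)}{B\Lambda_m(m\tau/2)} .$$

Let $\mathcal A$ be the event that $|u|,|v|\le M$ on $\|(z,w)\|\le m$. By (8),

$$P(\mathcal A^c)\le3\exp(-e^{4m}/32).\tag{12}$$

On $\mathcal A$, (9) shows that $|U_\theta|,|V_\theta|\le1$ on the closed unit disc, and that

$$e^{L_\theta}\le\prod_{|p|<\kappa,\ U_\theta(p)=0}|V_\theta(p)|^{-1}.\tag{13}$$

### B. Varying the field on one line only

Applying $J_j/t=(J_{j-1}+J_{j+1})/2j$ repeatedly gives, for $1\le i\le m$,

$$(2t/m)^i\Lambda_m(t)=\sum_{j=1}^{2m}\gamma_{ij}J_j(t),\qquad\sum_j|\gamma_{ij}|\le(2/m)^i\,2^m\,i!\le4^m .$$

For two directions $\theta,\theta'$ define

$$e_i=B\sum_{j=1}^{2m}\gamma_{ij}J_j(|x|)\frac{\sin j(\vartheta-\theta')}{\sin j(\theta-\theta')},\qquad W=\prod_{j=1}^{2m}|\sin j(\theta-\theta')|^{-1}.$$

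Adding $\alpha e_i$ to $u$ adds $\alpha\tau^i$ to $U_\theta$ and leaves $U_{\theta'}$ unchanged. Moreover,

$$\|e_i\|\le4^mBW,\qquad\langle\ln W\rangle=2m\ln2 .\tag{14}$$

Exchanging $\theta$ and $\theta'$ gives functions $e_i'$ that act only on the second line.

Let $\mathcal B$ be the event that $\mathcal A$ holds and some $U_\theta$ has more than $m$ zeros in $|\tau|<\kappa$. We claim that

$$P(\mathcal B)\le e^{Cm^2}\kappa^{m^2/4}.\tag{15}$$

For such a $\theta$, division by a Blaschke product gives $|U_\theta|\le(3\kappa)^m$ on $|\tau|\le\kappa$. The bound $|U_\theta|\le1$ persists for $|\mathrm{Im}\,\theta|\le\ln2$, so $|\partial_\theta U_\theta|\le2$. Hence, for one of at most $7\kappa^{-m}$ fixed equally spaced directions, $|U_\theta|\le(5\kappa)^m$ on $|\tau|\le\kappa$. Its $i$-th Taylor coefficient is then at most $5^m\kappa^{m-i}$ in modulus.

For a fixed $\theta$, (14) lets us choose $\theta'$ with $W\le4^m$. By (10), these coefficient bounds hold for $i=1,\dots,m$ with probability at most $e^{Cm^2}\kappa^{m(m-1)/2}$. Summing over the directions proves (15).

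### C. The moment estimate

The following integral is estimated in Appendix A.

**Lemma 2.** Let $h_1,h_2$ be holomorphic near the closed unit disc and real on the real axis, with $h_1(0)\ne0$ and $h_2(0)=0$. Put

$$U=h_1+\sum_{i=1}^d\alpha_i\tau^i,\qquad V=h_2+\sum_{i=1}^d\beta_i\tau^i .$$

Fix $1/2\le s<1$. Let $\Phi_d(U,V)=\prod_b|V(p_b)|^{-s}$ if $|U|,|V|\le1$ on the unit disc and $U$ has exactly $d$ zeros $p_b$ in $|\tau|<\kappa$. Let $\Phi_d=0$ otherwise. Then

$$\int_{\mathbb R^{2d}}\Phi_d\,d\alpha\,d\beta\le C^{d^2}(1-s)^{-2d}\,|h_1(0)|^{-(1+s)/2}.$$

On $\mathcal A\setminus\mathcal B$, (13) gives $e^{sL_\theta}\le\sum_{d=0}^m\Phi_d(U_\theta,V_\theta)$. Apply (10) to both $u$ and $v$, using $e_1,\dots,e_d,e_1',\dots,e_{d'}'$. The integral splits into one factor for each line, so

$$E\big[\Phi_d(U_\theta,V_\theta)\,\Phi_{d'}(U_{\theta'},V_{\theta'})\mid a\big]\le(4^mBW)^{4m}\,C^{2m^2}(1-s)^{-4m}(a/B)^{-1-s}.$$

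Since $a^2$ is exponential with mean 2, we have $Ea^{-1-s}\le2/(1-s)$. Summing over $d,d'$ gives

$$E\big[W^{-4m}e^{s(L_\theta+L_{\theta'})};\ \mathcal A\setminus\mathcal B\big]\le e^{Cm^2}(1-s)^{-5m}.$$

By (14) and convexity of the exponential,

$$e^{2s\langle L_\theta\rangle}\le2^{8m^2}\big\langle W^{-4m}e^{s(L_\theta+L_{\theta'})}\big\rangle .$$

The factor 2 in the exponent on the left is the gain from using two lines. Lemma 1, Markov's inequality, (12) and (15) now give, for $r<R$,

$$P(N(r)\ge n)\le3e^{-e^{4m}/32}+e^{Cm^2}\Big[\kappa^{m^2/4}+(1-s)^{-5m}(r/R)^{2sn}\Big].\tag{16}$$

Choose

$$m=\lceil n^{1/2}T^{1/4}\rceil,\qquad\kappa=e^{-4\sqrt T},\qquad s=1-1/T .$$

Then $m^2\le4n\sqrt T$ and $(1-s)^{-5m}\le e^{Cm^2}$. Both $e^{-e^{4m}/32}$ and $\kappa^{m^2/4}$ are at most $e^{-nT}$. Finally, $2s\ln(R/r)\ge T-8\sqrt T-3>0$. Thus (16) proves the upper bound in (4).

## IV. Configurations with many nodal points

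For the lower bound we make the nodal lines of $u$ and $v$ resemble two pencils of straight lines.

Take integers $p\ge1$ and $q\in\{p,p+1\}$. Put $\gamma=\pi/(3pq)$ and let $\gamma\le\varepsilon\le\pi/3$. Let $(r_1,\vartheta_1)$ and $(r_2,\vartheta_2)$ be polar coordinates about the origin and about $(h,0)$, where $h=\varepsilon r/2\pi$. Define

$$u_0=J_p(r_1)\sin p(\vartheta_1-\gamma),\qquad v_0=J_q(r_2)\sin q(\vartheta_2-2\gamma).$$

These functions vanish on the lines through their centres with inclinations

$$\alpha_i=(3qi+1)\gamma\quad(0\le i<p),\qquad\beta_j=(3pj+2)\gamma\quad(0\le j<q).$$

Call $(i,j)$ *good* if $\alpha_i$, $\beta_j$ and $\alpha_i-\beta_j$ are all at distance at least $\varepsilon$ from $\pi\mathbb Z$. If $\varepsilon=\gamma$, all pairs are good, as one sees by reducing the multiples of $\gamma$ modulo 3. If $p=q$, at most $2\varepsilon p^2+3p$ pairs fail to be good.

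We choose the parameters as follows.

- If $n\le T^2$, take $pq=n^*$ and $\varepsilon=\gamma$.
- If $n>T^2$, take $p=q=\lceil(n/(1-5/T))^{1/2}\rceil$ and $\varepsilon=1/T$.

In both cases there are at least $n$ good pairs, $p$ and $q$ are of order $\sqrt n$, and

$$pq\,T\le n^*T+Cn,\qquad\ln(1/\varepsilon)\le C\ln T,\qquad\ln(p/r),\ \ln(q/r)=T/2+O(1).\tag{17}$$

Lines through the two centres with distinct inclinations $\alpha,\beta\in(0,\pi)$ meet at a point with

$$r_1=\frac{h\sin\beta}{|\sin(\beta-\alpha)|},\qquad r_2=\frac{h\sin\alpha}{|\sin(\beta-\alpha)|}.$$

We use $(\alpha,\beta)$ as coordinates off the horizontal axis. For each good pair consider the square $|\alpha-\alpha_i|,|\beta-\beta_j|\le\gamma/4$. These squares are disjoint, and on them $\varepsilon^2r/2\pi^2\le r_1,r_2\le r/2$.

Put $\delta_j=(c\varepsilon^2r/j)^j$ with $c$ small. By (9), $u_0$ has opposite signs and modulus at least $2\delta_p$ on the two sides $\alpha=\alpha_i\pm\gamma/4$. The same holds for $v_0$ and $2\delta_q$ on the other two sides. Consider the event

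$$\mathcal E=\Big\{\sup_{|x|\le r}|u-u_0|\le\delta_p,\quad\sup_{|x|\le r}|v-v_0|\le\delta_q\Big\}.$$

On $\mathcal E$, the Poincaré–Miranda theorem places a nodal point in each good square, so $N(r)\ge n$.

Appendix B shows that, for $j=p,q$,

$$P\Big(\sup_{|x|\le r}|u|\le\delta_j\Big)\ge e^{-j^2T/2-Cn\ln T}.\tag{18}$$

Both $u_0$ and $v_0$ have norm $1/\sqrt2$, since the norm is invariant under translations and rotations. By the Cameron–Martin formula, shifting a symmetric event by either function multiplies its probability by at least $e^{-1/4}$. Hence

$$P(\mathcal E)\ge e^{-(p^2+q^2)T/2-Cn\ln T}.$$

For $p=q$ this proves the lower bound in (4).

For $q=p+1$ we also use the free phase of $\psi$. On $\mathcal E$ we have $\sup|u|\ge\delta_p$ and $\sup|v|\le2(er/q)^q$. If $\psi$ and $e^{i\phi}\psi$ both belong to $\mathcal E$, the identity $\mathrm{Im}(e^{i\phi}\psi)=u\sin\phi+v\cos\phi$ gives

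$$|\sin\phi|\le\eta:=4(er/q)^q/\delta_p\le e^{-T/2+Cn\ln T}.$$

Thus there are at least $1/(2\eta)$ disjoint rotated copies of $\mathcal E$. Each has probability $P(\mathcal E)$ and implies $N(r)\ge n$. Since $(p^2+q^2-1)/2=pq$, Theorem 1 follows.

## V. The exact DFNDNP and the Poisson and Bernoulli approximations

Put $r=\ell/\sqrt\rho$. Taking $A$ in (2) to be the discs of radii $r/2$ and $r$ gives

$$\frac{16}{r^2}P(N(r/2)\ge n+1)\le P^0(\ell_n\le\ell)\le\frac4{r^2}E\big[N(2r);\ N(2r)\ge n+1\big].\tag{19}$$

Insert (4). The tail on the right is bounded by a geometric series, because $T-C\sqrt T$ is increasing and large for $T\ge T_0$. Also $r^{-2}=\rho e^T/n$, and changing $T$ by a constant changes the exponents by $O(n)$. This proves (6) for $Q=P^0(\ell_n\le\ell)$.

Let $\nu$ be the number of other nodal points within dimensionless distance $\ell$ of the given one. By (2) and (3), $S_q=E^0\binom\nu q$. The binomial identity

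$$\mathbf 1_{\nu\ge1}-\sum_{q=1}^{n-1}(-1)^{q-1}\binom\nu q=(-1)^{n-1}\binom{\nu-1}{n-1}\mathbf 1_{\nu\ge1}$$

shows that the truncation errors alternate in sign. It also shows that their moduli $\mathcal R_n$ satisfy

$$P^0(\ell_n\le\ell)\le\mathcal R_n\le S_n\le\sum_{j\ge n}2^jP^0(\ell_j\le\ell).$$

The last sum obeys the upper bound in (6), with a larger $C$. For fixed $\ell$ that bound applies to all large $n$ and decays faster than any exponential. It also shows that $\nu$ has all moments, so every $S_q$ is finite. This proves Theorem 2.

Each $S_q$ is increasing and absolutely continuous. We may therefore differentiate (5) term by term, with convergence in $L^1$ on bounded intervals and almost everywhere. For any unit vector $\hat e$, the exact DFNDNP is

$$\boxed{\,f(\ell)=2\pi\ell\sum_{q\ge0}\frac{(-1)^q}{q!}\int_{|y_a|\le\ell}g_{q+2}(0,\ell\hat e,y_1,\dots,y_q)\,dy\,}\tag{20}$$

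Series of this kind are classical for processes of one variable, where they are called Rice series [13]. What is new here is convergence for the Berry function, and its rate.

The Poisson approximation of [1] replaces $S_q$ by $S_1^q/q!$, where $S_1=2\pi\int_0^\ell g(y)\,y\,dy$. The two approximations of [1] have the cumulative forms

$$F_{\rm P}=1-e^{-S_1},\qquad F_{\rm B}=1-(1-S_1/3)^3 .$$

We now show that the first correction to $S_1$ in each is spurious. It suffices to prove

$$P^0(\ell_2\le\ell)\le\ell^{5-o(1)}\qquad(\ell\to0).\tag{21}$$

An analogous three-point bound for critical points appears in [5].

Under $P^0$ we have $\psi(0)=0$, the law of $D\psi(0)$ is weighted by $|\omega(0)|$, and the coefficients with $j\ge2$ keep their law. Rotate the plane and the phase so that $D\psi(0)=\mathrm{diag}(\lambda,\lambda')$ with $|\lambda'|\le\lambda$. The density of $(\lambda,\lambda')$ is at most $C\lambda^3|\lambda'|e^{-\lambda^2}$. Independently, $\partial_2^2v(0)$ is normal with variance $1/8$.

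Fix a small $\epsilon>0$ and put $K=r^{-\epsilon}$. Outside an event of probability smaller than any power of $r$, the derivatives of $\psi$ up to order three are bounded by $K$ on the unit disc. The case $\lambda\le CKr$ has probability $O(K^6r^6)$.

In the remaining case, the set $u=0$ in the square $|x_1|,|x_2|\le r$ is a graph $x_1=X(x_2)$, with

$$X(0)=X'(0)=0,\qquad X'=O(1),\qquad X''=O(K/\lambda),\qquad X'''=O(K^2/\lambda^2).$$

Put $H(y)=v(X(y),y)$. Then $H'(0)=\lambda'$ and $H''(0)=\partial_2^2v(0)$. Since $\partial_1v=O(Kr)$ in the square, $H'''=O(K^2/\lambda)$.

If $H$ has three zeros in $[-r,r]$, Rolle's theorem gives

$$|\partial_2^2v(0)|\le CK^2r/\lambda,\qquad|\lambda'|\le CK^2r^2/\lambda .$$

This has probability at most

$$C\int_0^\infty\lambda^3e^{-\lambda^2}(K^2r^2/\lambda)^2(K^2r/\lambda)\,d\lambda=O(K^6r^5),$$

which proves (21).

By (21) and (6), $0\le S_1-F=\sum_{n\ge2}P^0(\ell_n\le\ell)\le\ell^{5-o(1)}$. Since $g(0)=1/4$ [1,2], we have $S_1\sim\pi\ell^2/4$, and so

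$$F-F_{\rm P}\sim\frac{\pi^2}{32}\ell^4,\qquad F-F_{\rm B}\sim\frac{\pi^2}{48}\ell^4\qquad(\ell\to0).\tag{22}$$

## VI. Nodal points of given chirality

To obtain the distributions $f_{\sigma\sigma'}$ of [1], insert the indicators of the required signs of $\omega$ in (3) and multiply by 2. The resulting series is dominated term by term by twice the series (20). It is therefore exact and convergent for all $\ell$.

For Theorem 3 we first show that the two chiralities crowd together. Let $N_\pm(r)$ count the points of each sign. For $T=\ln(n/r^2)\ge T_0$ we claim that

$$P\big(|N_+(r)-N_-(r)|>C\sqrt n\big)\le Ce^{-4nT}.\tag{23}$$

The difference $N_+-N_-$ is the winding number of $\psi$ on $|x|=r$. Its modulus is at most half the number of zeros of $u$ on that circle.

Put $m=\lceil3\sqrt n\rceil$ and $y=r/m$, so that $y^{m^2}\le e^{-4nT}$. Outside an event of probability $Cy^{m^2}$, two statements hold:

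- $|\xi_j|>y^m$ for some $m<j\le2m$;
- $|u|\le y^{-m}$ on $\|(z,w)\|\le m$, by (8).

For this $j$, (9) gives $J_j(r)\ge y^{3m}$. The $j$-th Fourier coefficient then shows that $\max_{|x|=r}|u|\ge y^{5m}$. Rotate so that the maximum is at $\vartheta=0$.

The product $u(r\zeta,r/\zeta)\,u(r/\zeta,r\zeta)$ is an entire function of $\chi=(\zeta+1/\zeta)/2$. Its modulus is at least $y^{10m}$ at $\chi=1$ and at most $y^{-2m}$ on $|\chi-1|\le1/(4y)$. By Jensen's formula it has at most $13m$ zeros in $[-1,1]$. Hence $u$ has at most $26m$ zeros on the circle, which proves (23).

Now argue as in (19), and write $P_n=P^\sigma(\ell_n^{\sigma'}\le\ell)$. A disc of radius $r/2$ with $n+1$ points of each sign contains a point of sign $\sigma$ with $n$ neighbours of sign $\sigma'$ within distance $r$. Therefore

$$r^2P_n\ge P\big(N(r/2)\ge2n+C\sqrt n\big)-e^{-4nT+Cn}.$$

In the other direction,

$$c\,r^2P_n\le3n\,P\big(N(2r)\ge2n-C\sqrt n\big)+e^{-4nT+Cn}+E\big[N(2r);\ N(2r)>3n\big].$$

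By (4), both right-hand sides equal $e^{-(2+o(1))nT}$. Since $|\ln r^2|=o(nT)$, this proves (7).

## VII. Summary

The DFNDNP of the Berry function is given at all distances by the convergent series (20). The error in the cumulative distribution after $n$ terms is $(\ell^2/n)^{(1+o(1))n}$ as $n\to\infty$. The Poisson and Bernoulli approximations both depart from the exact cumulative distribution at order $\ell^4$.

Two neighbours of a given point are rarer than for independent points, by (21), but this repulsion does not accumulate. Large clusters have the Poisson probability to leading logarithmic order. By contrast, $n$ zeros of the Gaussian entire function in a fixed disc have probability $\exp[-(\frac12+o(1))n^2\ln n]$ [8].

For fixed $n\ne n^*$, Theorem 1 places the small-circle exponent between $2n$ and $2n^*$ without determining it. We have also not evaluated the asymptotics of the sum (20) as $\ell\to\infty$.

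## Appendix A: Proof of Lemma 2

The case $d=0$ is immediate, since $\Phi_0\ne0$ implies $|h_1(0)|\le1$. Let $d\ge1$.

The zeros of $U$ are nonzero. For almost every $\alpha$ they are simple, because a multiple zero forces $-\alpha_1$ to be one of the countably many critical values of $U/\tau-\alpha_1$.

Fix the numbers $d_1$ of real zeros and $d_2$ of conjugate pairs in $|\tau|<\kappa$. Parametrize the zeros by $p\in\mathbb R^{d_1}\times\mathbb C^{d_2}$. Products over $b$ run over all $d$ zeros. Put $\mathcal V=\prod_{b<b'}|p_b-p_{b'}|$.

The evaluation map $\alpha\mapsto(\sum_i\alpha_ip_b^i)$, from $\mathbb R^d$ to $\mathbb R^{d_1}\times\mathbb C^{d_2}$, has determinant of modulus

$$\Delta=2^{-d_2}\,\mathcal V\prod_b|p_b| .$$

Thus $p$ determines $\alpha$. Differentiating $U(p_b)=0$ gives

$$|\partial\alpha/\partial p|=\Delta^{-1}\prod_b|U'(p_b)| .$$

Write $U=Y\prod_b(\tau-p_b)$. Where $\Phi_d\ne0$, the maximum principle gives $|Y|\le(4/3)^d$ on the unit disc. Hence

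$$\prod_b|U'(p_b)|\le(4/3)^{d^2}\mathcal V^2,\qquad|h_1(0)|\le(4/3)^d\prod_b|p_b| .\tag{A1}$$

For fixed $p$, replace $\beta$ by the values $V(p_b)$. This change of variables has the same determinant $\Delta$. Schwarz's lemma gives $|V(p_b)|\le|p_b|$, so

$$\int\Phi_d\,d\beta\le\Delta^{-1}\Big(\frac C{1-s}\Big)^d\prod_b|p_b|^{1-s}.$$

On multiplying by $|\partial\alpha/\partial p|$, the Vandermonde factors cancel. The remaining integrand in $p$ is at most

$$C^{d^2}(1-s)^{-d}\prod_b|p_b|^{-1-s}.$$

By the second inequality in (A1), this is at most

$$C^{d^2}(1-s)^{-d}\,|h_1(0)|^{-(1+s)/2}\prod_b|p_b|^{-1+(1-s)/2}.$$

Each real zero and each conjugate pair contributes at most $C/(1-s)$ on integration over $|p_b|<1/4$. Summing over $d_2$ proves the lemma.

## Appendix B: Proof of (18)

Put $y=r/j$ and $\mu=\frac13(c\varepsilon^2/e)^j$. By (17), $\ln(1/\mu)\le Cj\ln T$ and $\ln(1/y)=T/2+O(1)$. Require

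$$|\xi_i|,|\xi_i'|\le b_i:=\mu\,2^iy^{j-i}\qquad\text{for all }i .$$

Since $|J_i(|x|)|\le(r/2)^i/i!$ for $|x|\le r$, these conditions imply $|u|\le2\sqrt2\,\mu y^je^j\le\delta_j$ on the disc.

Each condition has probability at least $c\min(1,b_i)$. The $2j+1$ conditions with $i\le j$ together have probability at least $(c\mu)^{2j+1}y^{j^2}$, because $j+2\sum_{i=1}^j(j-i)=j^2$.

Among the indices $i>j$, at most $\ln(1/\mu)/\ln(1/y)\le Cj$ have $b_i<2^i$. Each corresponding condition has probability at least $c\mu$. All the other conditions hold together with probability bounded below by an absolute constant.

The product is at least $\exp(-j^2T/2-Cj^2\ln T)$, which is (18).
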